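\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{remark}[thm]{Remark}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\tP}{\widetilde{\mathbf P}}
\newcommand{\tE}{\widetilde{\mathbf E}}
\newcommand{\tU}{\widetilde U}
\newcommand{\cN}{\mathcal N}
\newcommand{\tN}{\widetilde{\mathcal N}}
\newcommand{\cG}{\mathcal G}
\newcommand{\hY}{\widehat Y}
\newcommand{\hM}{\widehat M}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{Long memory stops the wandering of bumps\\ for Hawkes processes on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$ Hawkes processes on the circle whose large population limit has a circle of stable bumps. When spikes are forgotten exponentially fast, the bump is known to diffuse and to lose its position in a time of order $N$. We show that the lifetime of the position undergoes a phase transition in the tail of the memory kernel $h$. If $h$ has a finite mean, the bump is Brownian on the time scale $N$. If $h(t)$ decays like $t^{-1-\alpha}$ with $1/2<\alpha<1$, it follows a fractional Brownian motion and keeps its position up to times of order $N^{1/(2\alpha-1)}$. If $\alpha<1/2$, it does not wander: its error saturates at order $N^{-1/2}$, and it keeps its position for a time exponential in $N$. All three time scales are sharp. The results hold for any even linearly stable bump of any even connectivity with finitely many Fourier modes.
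\end{abstract}

\section{Introduction}
\subsection{Hawkes processes with memory and the Neural Field Equation}

A ring network stores an angle in the position of a bump of activity. All positions are equivalent, so no restoring force acts when the randomness of the spikes displaces the bump. The basic question about such a memory is how long $N$ neurons can keep the angle.

Place the neurons at the points $x_i=\pi(2i-N)/N$ of the circle $S=\mathbb R/2\pi\mathbb Z$. Let $Z_{N,i}$ count the spikes of neuron $i$. Its intensity is $f(U_N(t)(x_i))$, where $f(u)=(1+e^{-(u-\varrho)/\kappa})^{-1}$ is a sigmoid, with $\kappa>0$ and $\varrho\in\mathbb R$, and the voltage profile is
\begin{equation}\label{eq:model}
U_N(t)=\bar h(t)\,u_0+\frac{2\pi}N\sum_{j=1}^N w(\cdot-x_j)\int_{(0,t)}h(t-s)\,dZ_{N,j}(s).
\end{equation}
Here $w$ is the connectivity, the memory kernel $h$ is a probability density on $\mathbb R_+$, and $\bar h(t)=\int_t^\infty h$. The large population limit solves
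\begin{equation}\label{eq:NFE}
\begin{gathered}
u(t)=\bar h(t)u_0+\int_0^th(t-s)F(u(s))\,ds,\\
F(g):=\int_Sw(\cdot-x)f(g(x))\,dx .
\end{gathered}
\end{equation}
For $h(t)=e^{-t}$ this is the Neural Field Equation $\partial_tu=-u+F(u)$. We take for $u_0$ a bump, that is, a nonconstant solution of $F(u_0)=u_0$. The term $\bar h(t)u_0$ is then the input left by a network that sat in the bump at negative times. It is the only input for which the large population limit stays equal to $u_0$.

For $w=\cos$ and $h(t)=e^{-t}$, Agathe-Nerine \cite{AN} proved that the position of the bump becomes a Brownian motion on the time scale $N$. Diffusion at rate $1/N$ is also the usual description of bumps in networks of Poisson neurons \cite{BF}. We show that it is one of three possible behaviors.

\begin{center}
\begin{tabular}{lll}
Memory kernel & Motion of the bump & Lifetime\\ \hline
$\int th(t)\,dt<\infty$ & Brownian & $N$\\
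$\bar h(t)\sim\mathfrak a t^{-\alpha}$, $\frac12<\alpha<1$ & fractional, $H=\alpha-\frac12$ & $N^{1/(2\alpha-1)}$\\
$\bar h(t)\sim\mathfrak a t^{-\alpha}$, $0<\alpha<\frac12$ & confined, of size $N^{-1/2}$ & $e^{\Theta(N)}$
\end{tabular}
\end{center}

In the last case the network holds a continuous variable for a time of the same exponential order as the life of the bump itself. Yet the connectivity favors no position, and the initial input tends to zero.

A formal linearization explains the exponents. It suggests that the position is $\sigma N^{-1/2}\int_0^tr(t-s)\,dB_s$, where $r$ is the renewal density of $h$. For $\alpha<1$ one has $r(t)\asymp t^{\alpha-1}$, which is square integrable at infinity exactly when $\alpha<1/2$. The difficulty is to justify this picture over the times in the table. They exceed any given power of $N$ as $\alpha\downarrow1/2$, and then become exponential. Over such times no Taylor expansion of fixed order has a negligible remainder. There is also no spectral gap, since perturbations relax only polynomially.

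\paragraph{Organization of the paper}
Section \ref{S:results} gives the results, their relation to earlier work and the plan of the proof. Section \ref{S:frame} introduces a moving frame and proves a concentration inequality in it. Section \ref{S:long} controls the nonlinear terms over long times, and Section \ref{S:fluct} concludes the proofs. The appendices treat the renewal density and the replacement of the $N$ positions by a continuum.

\subsection{Notations and definition}

We write $\eps=2\pi/N$, $w_x=w(\cdot-x)$, $\tau_\phi g=g(\cdot+\phi)$ and $Jg=g'$. The function $w$ is an even real trigonometric polynomial. Its translates span a finite dimensional space $E$, which we equip with the supremum norm $|\cdot|$. As operators on $E$,
\[
|\tau_\phi|=1,\qquad|\tau_\phi-I|\lesssim|\phi|\wedge1,\qquad|\tau_\phi-I-\phi J|\lesssim\phi^2 .
\]
The length of an interval $I$ is also written $|I|$. In the proofs, the constants in $\lesssim$ and $O(\cdot)$, and those denoted $C$, depend only on $(w,f,h,u_0)$ unless stated otherwise. Convergence of processes, written $\Rightarrow$, means convergence in law of their right-continuous versions in the Skorokhod space. The letter $B$ denotes a standard Brownian motion.

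A \emph{configuration} $\omega$ is a finite subset of $(0,T]\times S$ whose points have distinct times. We set $D_{s,x}G(\omega)=G(\omega\cup\{(s,x)\})-G(\omega)$. We use three standard facts on point processes; see \cite{Br} for the first two and \cite{vdG} for the third.
\begin{itemize}
\item[(P1)] A bounded predictable intensity determines a unique law, whose density is given by the usual likelihood formula. In particular \eqref{eq:model} is well posed. All our processes have total rate at most $N$, so their spike times can be realized as a subset of a Poisson process $\mathsf P$ of rate $N$.
\item[(P2)] Let $\lambda$ be the intensity, and let $\mathcal V_s$ be the expectation of $G$ given the history up to time $s$, seen as a function of that history. Conditioning on the first point after $s$ gives, configuration by configuration,
\[
G-\EE G=\int_0^T\!\!\int_SD_{s,x}\mathcal V_s\,\big(\omega(ds,dx)-\lambda_s(x)\,dx\,ds\big).
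\]
Here $D_{s,x}\mathcal V_s$ is evaluated at the history strictly before $s$.
\item[(P3)] A martingale started at $0$, with jumps at most $b$ and predictable variation at most $V$, exceeds $y$ in absolute value with probability at most $2\exp(-y^2/(2V+2by))$.
\end{itemize}

\section{Lifetime of the position of a bump}\label{S:results}
\subsection{Main results}
\subsubsection{Stationary solutions}

Let $u_0\in E$ be even and nonconstant, with $F(u_0)=u_0$. Set $u_\phi=\tau_\phi u_0$, $\mathcal U=\{u_\phi:\phi\in S\}$ and $v=Ju_0$. The operator $\mathcal T=DF(u_0)$ is self-adjoint on $E$ for the scalar product $\langle g_1,g_2\rangle=\int_Sg_1g_2f'(u_0)$. By rotation invariance, $\mathcal Tv=v$.

\begin{hyp}\label{H:bump}
The eigenvalue $1$ of $\mathcal T$ is simple, and all its other eigenvalues are smaller than $1$.
\end{hyp}

This is the usual linear stability of $\mathcal U$ for the Neural Field Equation, and it does not involve $h$. It holds for the bump $u_0=A\cos$ of the cosine kernel studied in \cite[Propositions 2.2 and 2.5]{AN}. Define
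\[
\ell(g)=\frac{\langle g,v\rangle}{\langle v,v\rangle},\qquad\Pi g=g-\ell(g)v,\qquad
\sigma^2=\frac{2\pi\int_Sv^2f(u_0)}{\big(\int_Sv^2f'(u_0)\big)^2}.
\]
Then $\ell(u_0)=0$. Since $\langle w_x,g\rangle=(\mathcal Tg)(x)$, we also have $\sigma^2=2\pi\int_S\ell(w_x)^2f(u_0(x))\,dx$.

\subsubsection{The memory kernel}

\begin{hyp}\label{H:h}
The density $h$ is completely monotone, that is, a mixture of exponential densities, and $h(0)$ and $h'(0)$ are finite.
\end{hyp}

Both hypotheses are in force throughout. We distinguish three cases.
\begin{itemize}
\item[(M1)] $\mathfrak m:=\int_0^\infty th(t)\,dt<\infty$. We then set $H=1/2$.
\item[(M2)] $\bar h(t)\sim\mathfrak a t^{-\alpha}$ with $\mathfrak a>0$ and $1/2<\alpha<1$. We then set $H=\alpha-1/2$.
\item[(M3)] $\bar h(t)\sim\mathfrak a t^{-\alpha}$ with $\mathfrak a>0$ and $0<\alpha<1/2$.
\end{itemize}
The kernels $h(t)=\alpha(1+t)^{-1-\alpha}$ give examples of all three. For $\mu\le1$, let $r_\mu$ solve $r_\mu=h+\mu\,h*r_\mu$, and let $r=r_1$ be the renewal density. All these kernels are set to $0$ on $(-\infty,0)$. The next lemma is proved in Appendix \ref{A:r}.

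\begin{lem}\label{L:r}
For $\mu<1$ we have $r_\mu\ge0$ and $\int r_\mu=1/(1-\mu)$. The function $r$ is bounded and completely monotone. Under {\rm(M1)}, $r(t)\to1/\mathfrak m$. Under {\rm(M2)} or {\rm(M3)}, $r(t)\sim c_\alpha t^{\alpha-1}$ with $c_\alpha=\sin(\pi\alpha)/(\pi\mathfrak a)$, and
\[
|h'(t)|\lesssim(1+t)^{-2-\alpha},\qquad|r'(t)|\lesssim(1+t)^{\alpha-2}.
\]
\end{lem}

\subsubsection{Long time behavior}

Our main result is that a sufficiently long memory confines the bump.

\begin{thm}[No wandering]\label{T:long}
Assume {\rm(M3)} and let $\eta>0$.
\begin{itemize}
\item[(a)] There is $c>0$ such that, for $N$ large,
\[
\PP\Big(\sup_{t\le e^{cN}}|U_N(t)-u_0|>\eta\Big)\le e^{-cN}.
\]
\item[(b)] If $t_N\to\infty$ and $\log t_N=o(N)$, then $\sqrt N\,\ell(U_N(t_N))$ converges in law to a centered Gaussian variable of variance $\sigma^2\int_0^\infty r^2<\infty$.
\item[(c)] There is $C_\eta$ such that $\PP\big(\inf_{t\le e^{C_\eta N}}|U_N(t)|\le\eta\big)\to1$.
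\end{itemize}
\end{thm}

In (b), $\ell(U_N)$ is the displacement along $\mathcal U$, and its limit law does not depend on $t_N$. Part (c) says that the bump itself disappears at some time before $e^{C_\eta N}$, so the exponential scale in (a) is optimal.

\begin{thm}[Fractional wandering]\label{T:inter}
Assume {\rm(M2)} and let $(\log N)^{1/H}\ll T_N\ll N^{1/(2H)}$. Then
\[
\Big(\frac{\sqrt N}{T_N^H}\big(U_N(T_Nt)-u_0\big)\Big)_{t\ge0}\Rightarrow\Big(\sigma c_\alpha\int_0^t(t-s)^{\alpha-1}dB_s\;v\Big)_{t\ge0}.
\]
\end{thm}

The limit is a Riemann--Liouville fractional Brownian motion of index $H\in(0,1/2)$. In particular, the bump makes no macroscopic move in any time $o(N^{1/(2\alpha-1)})$.

\begin{thm}[Brownian wandering]\label{T:short}
Assume {\rm(M1)}. Then
\[
(U_N(Nt))_{t\ge0}\Rightarrow(u_{\sigma B_t/\mathfrak m})_{t\ge0}.
\]
Moreover, for each $\eta>0$ there is $c>0$ such that, for $N$ large,
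\[
\PP\Big(\sup_{t\le e^{cN}}\operatorname{dist}(U_N(t),\mathcal U)>\eta\Big)\le e^{-cN}.
\]
\end{thm}

The last theorem shows that the two polynomial time scales cannot be improved.

\begin{thm}[Loss of the position]\label{T:loss}
There are $c,C>0$ such that, for $N$ large, $1\le T\le e^{cN}$, $\phi\in S$ and any $1$-Lipschitz function $\Psi:E\to[-1,1]$,
\[
\big|\EE\Psi(\tau_\phi U_N(T))-\EE\Psi(U_N(T))\big|\le C\sqrt{\frac NT}\int_0^T\bar h+\frac{C\log N}N .
\]
\end{thm}

Under (M1) or (M2), the first term is $O(\sqrt N\,T^{-H})$. The law of the voltage is thus asymptotically rotation invariant for $N^{1/(2H)}\ll T\le e^{cN}$.

\begin{remark}
For $w=\cos$ and $u_0=A\cos$ we find $\sigma^2=2\pi A^{-2}\int_S\sin^2f(A\cos)$. The constant displayed in \cite[Theorem 2.11]{AN} lacks the factor $A^{-2}$, because the projection on $v$ is normalized there by the norm of $v$ instead of its square. Our normalization agrees with that of \cite{LP}.
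\end{remark}

\subsection{Link with the literature}

Large networks of Hawkes processes were studied in \cite{DFH}, and the Neural Field Equation was derived from them in \cite{CDLO}. For times that grow polynomially with $N$, stability of an isolated equilibrium was proved in \cite{AN0}. The works closest to ours are \cite{AN}, on bumps, and \cite{LP}, on standing fronts on the line. Both take $h(t)=e^{-t}$, apply It\^o's formula to the isochron map, and obtain a Brownian phase. They continue a line of work on the Kuramoto model begun in \cite{BGP}. Theorem \ref{T:short} extends the conclusions of \cite{AN}, for a network started in the bump, to general $h$ and to exponential times. It also covers connectivities with several Fourier modes, an extension proposed there. For general memory kernels, \cite{DL} studies the stability of equilibria of the homogeneous mean-field equation and proves a central limit theorem. To our knowledge, Theorems \ref{T:long} and \ref{T:inter} are the first rigorous results in which a bump fails to diffuse because of the memory kernel.

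In theoretical neuroscience, the diffusion coefficient of bumps was computed for stochastic neural fields in \cite{KE} and for Poisson networks in \cite{BF}. Delays were shown to reduce this coefficient in \cite{K}, and subdiffusive bumps were observed in simulations in \cite{QBG}. In physics, memory has recently been proposed as a way around the Mermin--Wagner theorem in spatially extended systems \cite{DC}.

The exponents are familiar from linear models tuned to criticality. The condition $\alpha<1/2$ appears for critical linear Hawkes processes \cite{BM} and for power-law P\'olya urns \cite{HS}. The index $\alpha-1/2$ appears for nearly unstable linear Hawkes processes \cite{JR}. Square summability is also the threshold for uniqueness of $g$-measures \cite{JO}. Here the critical direction comes from a symmetry of a nonlinear system, and needs no tuning.

We borrow several ideas. Concentration for point processes is derived from a martingale representation in \cite{FPT}. Bounding a variance by a response function, and a mean by symmetry, is standard for gradient fields \cite{NS}. The slow rotation behind Theorem \ref{T:loss} adapts the entropy proof of the Mermin--Wagner theorem \cite{Pf}, and Appendix \ref{A:coupling} is a Lindeberg replacement argument.

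\subsection{Strategy of proof}
\subsubsection{About Theorems \ref{T:long}, \ref{T:inter} and \ref{T:short}}

We first replace the $N$ positions by a continuum, which makes rotation invariance exact. We then record each spike in a frame rotated by an angle $\theta_t$, chosen as a \emph{linear} functional of the spikes already recorded. This choice removes the neutral direction. What remains is a stable Hawkes process perturbed by a nonlinear term $\cN$ of long range.

On a set of good configurations, the total influence of one spike on all future values of $\cN$ is small. We extend $\cN$ to all configurations while keeping this property and the reflection symmetry. For the modified process, the drift of $\theta$ has mean zero by symmetry, and its fluctuations are controlled by a concentration inequality that is uniform in time. This handles all orders of the nonlinearity at once. The same inequality shows that the modified process stays in the good set, where it coincides with the true one.

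\subsubsection{Extensions}

We do not treat $\alpha=1/2$, nor $\alpha=1$ with infinite mean. Under (M2) we do not identify the motion on the scale $N^{1/(2H)}$ itself, where we expect a nonlinear limit. Finally, we always start from the stationary past in \eqref{eq:model}, whereas \cite{AN} allows any initial profile near $\mathcal U$. With long memory, other pasts, such as a cue of finite duration, would require a different frame.

\section{Representation in a moving frame (proofs)}\label{S:frame}
\subsection{A continuum of positions}

Consider the point process on $(0,\infty)\times S$ with intensity $\eps^{-1}f(U(t)(x))$, where
\[
U(t)=\int_{(-\infty,t)}h(t-s)\,Y(ds).
\]
The $E$-valued measure $Y$ equals $u_0\,ds$ on $(-\infty,0]$. On $(0,\infty)$ it has an atom $\eps w_x$ at time $s$ for each spike $(s,x)$. The following is proved in Appendix \ref{A:coupling}.

\begin{prop}\label{P:coupling}
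There are $c,C>0$ with the following property. For $N$ large and $1\le T\le e^{cN}$, one can couple $U_N$ and $U$ so that, for every interval $I\subset[0,T]$ and every $1\le y\le N$,
\[
\PP\Big(\sup_I|U_N-U|>Cy/N\Big)\le CN(1+|I|)e^{-y}+e^{-cN}.
\]
\end{prop}

Take $y$ equal to a small multiple of $N$ for the exponential estimates, and to a large multiple of $\log N$ for the other statements. We see that it suffices to prove the theorems for $U$. The one exception is Theorem \ref{T:long}(c), which we prove directly.

\subsection{The moving frame}

Fix a horizon $T\ge1$. For a configuration $\omega$, let $\hY$ equal $u_0\,ds$ on $(-\infty,0]$ and $\eps\sum_{(s,x)\in\omega}w_x\delta_s$ on $(0,T]$. Set
\[
\xi=\hY-u_0\,ds,\qquad\theta_t=\int_{(0,t)}r(t-s)\,\ell\xi(ds),\qquad Y(ds)=\tau_{\theta_s}\hY(ds).
\]
Thus $\xi$ and $\theta$ vanish at negative times, and $Y$ is the measure associated with the spikes $(s,x-\theta_s)$. Since $\theta_s$ depends only on points earlier than $s$, the map $\omega\mapsto\{(s,x-\theta_s):(s,x)\in\omega\}$ is a bijection that preserves the filtration. The continuum model is therefore the image of the law $\PP$ under which $\omega$ has intensity $\eps^{-1}f(\widehat U_t(x))$, where $\widehat U_t=\tau_{-\theta_t}U(t)$.

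Fix $t$ and write $\phi_s=\theta_s-\theta_t$, so that $\widehat U_t=\int_{s<t}h(t-s)\tau_{\phi_s}\hY(ds)$. The identity $r=h+h*r$ gives
\begin{equation}\label{eq:ward}
\int_{-\infty}^th(t-s)\phi_s\,ds=-\int_{(0,t)}h(t-s)\,\ell\xi(ds).
\end{equation}
Hence $\widehat U_t=u_0+X_t+\cN_t$, where
\begin{equation}\label{eq:XN}
\begin{aligned}
X_t&=\Pi\int_{(0,t)}h(t-s)\,\xi(ds),\\
\cN_t&=\int_{(-\infty,t)}h(t-s)\big[(\tau_{\phi_s}-I)\hY(ds)-\phi_sv\,ds\big].
\end{aligned}
\end{equation}
The linear term $X$ has no component along $v$.

Let $\mathsf R$ denote the reflection $x\mapsto-x$, acting on functions and on configurations. Then $\ell\mathsf R=-\ell$ and $\theta(\mathsf R\omega)=-\theta(\omega)$, while $X$ and $\cN$ commute with $\mathsf R$.

\subsection{Control of the response to one spike}

Let $e_0,e_1,\dots$ be an orthonormal basis of $E$ made of eigenvectors of $\mathcal T$, each even or odd, with $e_0$ proportional to $v$. For $i\ge1$ the eigenvalue of $e_i$ is $\mu_i<1$.

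Given $\delta>0$, choose a smooth odd function $\mathsf c$ such that $\mathsf c(y)=y$ for $|y|\le\delta$, $|\mathsf c|\le2\delta$, $0\le\mathsf c'\le1$ and $|\mathsf c''|\lesssim1/\delta$. We let $\mathsf c$ act on $E$ coordinatewise in this basis.

\begin{deff}
A predictable $E$-valued functional $\tN$ is \emph{$\delta$-admissible} if it commutes with $\mathsf R$, if $|\tN_t|\le\delta$, and if $|D_{s,x}\tN_t|\le\eps K(t-s)$ for some function $K\ge0$ on $(0,T)$ with $\|K\|_1+\|K\|_\infty\le\delta$. We then set
\[
\tU_t=u_0+\mathsf c(X_t)+\tN_t,
\]
and we let $\tP$ be the law with intensity $\eps^{-1}f(\tU_t(x))$.
\end{deff}

The law $\tP$ is invariant under $\mathsf R$. In the rest of this section, $\tN$ is $\delta$-admissible, $\delta$ is small enough and $N\ge N(\delta)$. No constant depends on $T$.

\begin{prop}\label{P:conc}
Suppose that $|D_{s,x}G|\le\eps g(s)$ for a bounded deterministic function $g$. Then, under $\tP$, we have $\operatorname{Var}G\lesssim\|g\|_2^2/N$ and
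\[
\tP(|G-\tE G|>y)\le2\exp\Big(-\frac NC\min\Big(\frac{y^2}{\|g\|_2^2},\frac y{\|g\|_\infty}\Big)\Big).
\]
\end{prop}

\begin{proof}
With the notation of (P2), let $\psi_s(x)=\eps^{-1}D_{s,x}\mathcal V_s$. Let $\psi^*(s)$ be the essential supremum of $|\psi_s(x)|$ over $(\omega,x)$. By (P2) and (P3), it is enough to prove that $\|\psi^*\|_p\lesssim\|g\|_p$ for $p=2$ and $p=\infty$.

\emph{Step 1: an equation for $\psi$.}
Fix $(s,x)$, and set $q_u=D_{s,x}\tU_u$ and $K_1=K+\delta h$. Let $\mathsf C_u$ be the derivative of $\mathsf c$ at $X_u$. It is diagonal, with entries $\mathsf C^i_u\in[0,1]$. Since $|\tU-u_0|\lesssim\delta$ for every configuration,
\begin{align}
q_u&=\eps h(u-s)\mathsf C_u\Pi w_x+O(\eps K_1(u-s)),\label{eq:q}\\
\eps^{-1}\big(f(\tU_u+q_u)-f(\tU_u)\big)&=h(u-s)f'(u_0)\,\mathsf C_u\Pi w_x+O(K_1(u-s)).\label{eq:df}
\end{align}

Let $(L_u)_{u\ge s}$ be the likelihood ratio of the evolution after $s$ with the extra spike, relative to the evolution without it. Write $\tE_s$ for the expectation given the history up to $s$. The ratio of the two intensities is $1+O(|q_u|)$, so
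\[
\tE_s(L_u-1)^2\le\exp\Big(C\eps\int(h+K)^2\Big)-1\lesssim\eps .
\]
By definition,
\[
\eps\psi_s(x)=\tE_s[L_TD_{s,x}G]+\tE_s[G(L_T-1)].
\]
Subtracting from $G$ its value at $\omega\cap((0,s]\times S)$ and using Cauchy--Schwarz shows that $\psi^*$ is bounded, by a constant that may depend on $N$ and $T$.

Both $G-\tE_sG$ and $L_T-1$ are stochastic integrals. Their covariance gives
\[
\tE_s[G(L_T-1)]=\tE_s\int_s^T\!\!\int_S\psi_u(y)L_{u-}\big(f(\tU_u+q_u)-f(\tU_u)\big)(y)\,dy\,du .
\]
We insert \eqref{eq:df} and replace $L_{u-}$ by $1$. The replacement creates an error of the same form as the one in \eqref{eq:df}, because $\sqrt\eps\le\delta$.

Set $\psi^i_u=\langle\psi_u,e_i\rangle$. For a kernel $k$ and a process $\varphi$, set $(\mathsf H_k\varphi)_s=\tE_s\int_s^Tk(u-s)\varphi_u\,du$. Since $\langle w_x,e_i\rangle=\mu_ie_i(x)$, we obtain
\begin{equation}\label{eq:psi}
\begin{gathered}
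\psi_s(x)=\sum_{i\ge1}\mu_ie_i(x)\,\mathsf H_h(\mathsf C^i\psi^i)_s+z_s(x),\\
|z_s(x)|\le g(s)+C\int_s^TK_1(u-s)\psi^*(u)\,du .
\end{gathered}
\end{equation}

\emph{Step 2: solving the equation.}
We work with the norm of $L^p(ds;L^\infty(\tP))$. In this norm $\mathsf H_k$ is bounded by $\|k\|_1$, and $\mathsf H_k\mathsf H_{k'}=\mathsf H_{k*k'}$ by the tower property. Pairing \eqref{eq:psi} with $e_i$ gives, with $z^i=\langle z,e_i\rangle$,
\[
\psi^i=\mu_i\mathsf H_h(\mathsf C^i\psi^i)+z^i\qquad(i\ge1).
\]
If $\mu_i\ge0$, the right-hand side is a contraction in $\psi^i$. If $\mu_i<0$, we invert $I-\mu_i\mathsf H_h$ and get
\[
\psi^i=z^i+\mu_i\mathsf H_{r_{\mu_i}}\big(z^i-(1-\mathsf C^i)\psi^i\big).
\]
This is again a contraction, since $|\mu_i|\,\|r_{\mu_i}\|_1=|\mu_i|/(1+|\mu_i|)$ by Lemma \ref{L:r}. In both cases $\|\psi^i\|\lesssim\|z^i\|$. Going back to \eqref{eq:psi}, we find $\|\psi^*\|_p\lesssim\|g\|_p+\delta\|\psi^*\|_p$. For $\delta$ small, the last term can be absorbed.
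\end{proof}

\begin{lem}\label{L:mean}
Let $n_t=\sup_{s\le t}\tE|\tN_s|$. There are constants $n(\delta),C_\delta>0$ such that, if $n_t\le n(\delta)$, then
\[
|\tE X_s|+|\tE F(\tU_s)-u_0|\le Cn_t+C_\delta/N\qquad\text{for all }s\le t.
\]
\end{lem}

\begin{proof}
Let $\bar X=\tE X$, so that $\bar X=\Pi\,h*(\tE F(\tU)-u_0)$. Proposition \ref{P:conc} gives $\tE|X_s-\bar X_s|^2\lesssim1/N$. Since $|\mathsf c(X)-X|\lesssim|X|^2/\delta$, Taylor's formula yields
\[
\tE F(\tU_s)-u_0=\mathcal T\bar X_s+O\big(n_t+\delta^{-1}(|\bar X_s|^2+1/N)\big).
\]
Thus the $i$th coordinate of $\bar X$ is the convolution of the integrable kernel $r_{\mu_i}$ with the $i$th coordinate of this error. The continuous function $x(s)=\sup_{[0,s]}|\bar X|$ therefore satisfies $x(0)=0$ and $x\lesssim n_t+\delta^{-1}(x^2+1/N)$. By continuity, $x\lesssim n_t+1/(\delta N)$ when $n_t$ is small. The second bound follows from the display.
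\end{proof}

On $(0,T]$, define the martingale measures
\[
\hM(ds)=\hY(ds)-F(\tU_s)\,ds,\qquad M(ds)=\tau_{\theta_s}\hM(ds).
\]
Their jumps are $O(\eps)$, and their predictable variation is $O(\eps)$ per unit time.

\begin{lem}\label{L:gauss}
For a bounded function $k$ on $(0,T]$, the variable $\Theta(k)=\int k\,d\ell\xi$ is centered under $\tP$. If $\|k\|_2\le R$ and $\|k\|_\infty\le\sqrt N$, then
\[
\Big|\tE e^{i\sqrt N\Theta(k)}-e^{-\sigma^2\|k\|_2^2/2}\Big|\le C_R\big(\delta+\|k\|_\infty/\sqrt N\big).
\]
\end{lem}

\begin{proof}
Write $\Theta(k)=\int k\,d\ell\hM+\int k(u)\,\ell F(\tU_u)\,du$. Both terms are odd under $\mathsf R$, hence centered.

We have $\ell\mathcal T=\ell$ and $\ell\,\mathsf C_u\Pi=0$. So \eqref{eq:q} gives $|D_{s,x}\ell F(\tU_u)|\lesssim\eps K_1(u-s)$. By Proposition \ref{P:conc} and Young's inequality, the second term has variance $O(\delta^2R^2/N)$.

The martingale $\sqrt N\int k\,d\ell\hM$ has jumps $j(s,x)=\sqrt N\eps\,k(s)\ell(w_x)$, which are $O(\|k\|_\infty/\sqrt N)$. Its predictable variation is $(\sigma^2+O(\delta))\|k\|_2^2$. Hence, for every configuration,
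\[
\iint(e^{ij}-1-ij)\,\eps^{-1}f(\tU)=-\tfrac12\sigma^2\|k\|_2^2+O\big(R^2(\delta+\|k\|_\infty/\sqrt N)\big).
\]
The claim follows because the associated exponential martingale has mean one.
\end{proof}

\section{Long time behavior (proofs)}\label{S:long}
\subsection{Good configurations}

The parameters are chosen as follows.
\begin{itemize}
\item Under (M1) or (M3), $\gamma>0$ is a small constant and $\chi(x)=\gamma(1+x)^{1/2}$.
\item Under (M2), $T=o(N^{1/(2H)})$, $\gamma=N^{-1/2}\log N$, and we take $\chi(x)=N^{-1/4}(1+x)^{(1-H)/2}$.
\end{itemize}
Under (M3) we also set $\beta=(1/2-\alpha)/2$. Let $c_0>0$ be a small constant depending only on the model, and let $C_1$ be a constant depending only on the model and on $\delta$. Both are fixed below.

For $t\le T$, let $\cG_t$ be the set of configurations such that, for all intervals $I\subset(0,t)$ and all $s\le t$:
\begin{itemize}
\item[(G1)] there are at most $4N(1+|I|)$ points with time in $I$;
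\item[(G2)] $|\xi(I)|\le\gamma(1+|I|)$;
\item[(G3)] $|\ell\xi(I)|\le\chi(|I|)$;
\item[(G4)] $|\cN_s|\le c_0\gamma$;
\item[(G5)] under (M3) only, $\big|Y(I)-|I|u_0\big|\le\gamma(1+|I|)^{1-\beta}+C_1|I|/N$.
\end{itemize}
The set $\cG_t$ is invariant under $\mathsf R$, decreases with $t$, and depends only on the points before $t$.

We decompose the two kernels into indicator functions. Let $\nu$ be the measure with density $|r'|$ on $(0,T)$ and an atom of mass $r(T)$ at $T$. Then, for $0<j\le T$ in the case of $r$, and for all $j>0$ in the case of $h$,
\begin{equation}\label{eq:cake}
r(j)=\int\one_{(0,b]}(j)\,\nu(db),\qquad h(j)=\int_0^\infty\one_{j<a}|h'(a)|\,da .
\end{equation}
In particular $\theta_s=\int\ell\xi([s-b,s))\,\nu(db)$. The difference between the windows $[s-b,s)$ and $[s'-b,s')$ consists of two intervals of length $b\wedge|s-s'|$. Hence (G2), (G3) and Lemma \ref{L:r} give, for $s,s'\le t$,
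\begin{equation}\label{eq:modulus}
|X_s|\lesssim\gamma,\qquad|\theta_s-\theta_{s'}|\le2\int\chi(b\wedge|s-s'|)\,\nu(db)\lesssim\varpi(|s-s'|),
\end{equation}
where
\[
\varpi(a)=\begin{cases}\gamma(1+a)^{1/2}&\text{under (M1)},\\
N^{-1/4}(1+a\wedge T)^{H/2}&\text{under (M2)},\\
\gamma&\text{under (M3)}.\end{cases}
\]

\subsection{Control of the nonlinear term}

\begin{prop}\label{P:lip}
There is a function $K_0\ge0$ on $(0,T)$ such that, for $t\le T$ and $\omega,\omega'\in\cG_t$,
\[
|\cN_t(\omega)-\cN_t(\omega')|\le d_t(\omega,\omega'):=\eps\sum_{(s,x)\in\omega\triangle\omega',\ s<t}K_0(t-s).
\]
The quantity $\|K_0\|_1+\|K_0\|_\infty$ satisfies the following bounds.
\begin{itemize}
\item Under {\rm(M1)}, it tends to $0$ as $\gamma\to0$, uniformly in $T$ and $N$.
\item Under {\rm(M2)}, it is $O(N^{-1/4}T^{H/2})=o(1)$.
\item Under {\rm(M3)}, it is $O(\gamma+C_1\log(2+T)/N)$.
\end{itemize}
\end{prop}

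\begin{proof}
Objects attached to $\omega'$ carry a prime. Let $\Xi=\xi-\xi'$. This measure is carried by the times of $\omega\triangle\omega'$, each point contributing $O(\eps)$. Set
\[
\Delta_s=\phi_s-\phi'_s=\int W_b(s)\,\nu(db),\qquad W_b(s)=\ell\Xi([s-b,s))-\ell\Xi([t-b,t)).
\]
From \eqref{eq:XN},
\begin{equation}\label{eq:diff}
\cN_t-\cN'_t=\int h(t-s)(\tau_{\phi_s}-I)\,\Xi(ds)+\int h(t-s)\Delta_s\,\zeta(ds),
\end{equation}
where
\[
\zeta(ds)=\Big(\int_0^1\tau_{\phi'_s+\lambda\Delta_s}\,d\lambda\Big)J\hY'(ds)-v\,ds .
\]
By \eqref{eq:modulus}, the first term of \eqref{eq:diff} contributes $Ch(u)(\varpi(u)\wedge1)$ to $K_0(u)$. This function obeys the stated bounds.

\emph{Step 1: reduction to intervals.}
A point of $\omega\triangle\omega'$ at time $t-u$ enters $W_b(t-j)$ with the coefficient $\one_{(0,b]}(u-j)-\one_{(0,b]}(u)$. For $j\in(0,a)$, this coefficient has constant sign and is supported on an interval $I(a,b,u)$. Namely,
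\[
I(a,b,u)=[u,a)\ \text{ if }u\le b,\qquad I(a,b,u)=[u-b,u\wedge a)\ \text{ if }u>b.
\]
By \eqref{eq:cake} and Fubini's theorem, for any measure $\zeta$ whose total variation on intervals is $O(1+|I|)$,
\begin{multline}\label{eq:fubini}
\Big|\int h(t-s)\Delta_s\,\zeta(ds)\Big|\\
\lesssim\eps\sum_{(t-u,x)\in\omega\triangle\omega',\ u>0}\ \iint|h'(a)|\,\big|\zeta(t-I(a,b,u))\big|\,\nu(db)\,da .
\end{multline}
For $0\le p\le1$, let $\Lambda_p(a,b,u)=(1+|I(a,b,u)|)^p$ if the interval is not empty, and $\Lambda_p=0$ otherwise. The interval is empty unless $u\le a\wedge b$ or $b<u<a+b$. In the second case its length is at most $a\wedge b$. Therefore
\begin{equation}\label{eq:Lambda}
\Lambda_p\le1+a,\qquad\int_0^\infty\Lambda_p(a,b,u)\,du\le2(1+a)(1+a\wedge b)^p .
\end{equation}

\emph{Step 2: cases {\rm(M1)} and {\rm(M2)}.}
Write
\[
\zeta=\Big(\int_0^1\tau_{\phi'+\lambda\Delta}\,d\lambda-I\Big)J\hY'+J\xi'.
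\]
For an interval $I\subset(t-a,t)$, conditions (G1), (G2) and \eqref{eq:modulus} give $|\zeta(I)|\lesssim(1+|I|)(\varpi(a)\wedge1)$. The second term of \eqref{eq:diff} thus contributes
\[
C\iint|h'(a)|(\varpi(a)\wedge1)\,\Lambda_1(a,b,u)\,\nu(db)\,da
\]
to $K_0(u)$. Now $\int(1+a\wedge b)\,\nu(db)=r(0)+\int_0^{a\wedge T}r$. By \eqref{eq:Lambda}, both norms of this contribution are at most
\[
C\int_0^\infty|h'(a)|(1+a)\Big(1+\int_0^{a\wedge T}r\Big)(\varpi(a)\wedge1)\,da .
\]
Under (M1) we have $\int a^2|h'(a)|\,da=2\mathfrak m$, so the integral tends to $0$ with $\gamma$ by dominated convergence. Under (M2) it is at most
\[
CN^{-1/4}\int_0^\infty(1+a)^{-1-\alpha}(1+a\wedge T)^{\alpha+H/2}\,da\lesssim N^{-1/4}T^{H/2}.
\]

\emph{Step 3: case {\rm(M3)}.}
The bound of Step 2 would give $\gamma\log T$, which is too large. We split $\zeta$ in three parts instead:
\[
\zeta(ds)=\tau_{-\theta'_t}J\big(Y'(ds)-u_0\,ds\big)+(\tau_{-\theta'_t}-I)v\,ds+O(|\Delta_s|)\,|\hY'|(ds).
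\]
For the first part we use \eqref{eq:fubini} and (G5). For the second we use \eqref{eq:ward}, which gives a contribution $C\gamma h(u)$.

The third part is quadratic in $\Delta$. By (G3), $|W_b|\le4\gamma(1+b)^{1/2}$. Moreover $\int(1+b)^{1/2+\beta}\nu(db)\lesssim1$, because $\alpha+\beta<1/2$. The Cauchy--Schwarz inequality then gives
\[
\Delta_s^2\lesssim\int(1+b)^{-1/2-\beta}W_b(s)^2\,\nu(db)\lesssim\gamma\int(1+b)^{-\beta}|W_b(s)|\,\nu(db).
\]
We integrate this against $h(t-s)|\hY'|(ds)$ as in Step 1, using (G1). Altogether, we can take
\[
K_0(u)=C\gamma h(u)+C\iint|h'(a)|\Big[\gamma\Lambda_{1-\beta}+\frac{C_1}N\Lambda_1+\gamma(1+b)^{-\beta}\Lambda_1\Big]\nu(db)\,da .
\]
The bound on $\|K_0\|_\infty$ follows from \eqref{eq:Lambda}. For $\alpha<p\le1$, \eqref{eq:Lambda} also gives $\iint|h'(a)|\Lambda_p\,du\,da\lesssim(1+b)^{p-\alpha}$. Finally,
\[
\int(1+b)^{1-\beta-\alpha}\nu(db)\lesssim1,\qquad\int(1+b)^{1-\alpha}\nu(db)\lesssim\log(2+T).
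\]
This proves the bound on $\|K_0\|_1$.
\end{proof}

\subsection{The process stays in the good set}

\begin{prop}\label{P:good}
Let $\delta>0$ be small. Under {\rm(M1)} or {\rm(M3)}, let $\gamma>0$ be small enough, depending on $\delta$, and let $T\le e^{cN}$ with $c=c(\delta,\gamma)>0$ small enough. For $N$ large, there is a $\delta$-admissible $\tN$ such that:
\begin{itemize}
\item[(i)] $\tN=\cN$ on $\cG_T$, and the laws $\PP$ and $\tP$ coincide on $\cG_T$;
\item[(ii)] $\tP(\cG_T^c)\le e^{-cN}$ under {\rm(M1)} or {\rm(M3)}, and $\tP(\cG_T^c)\to0$ under {\rm(M2)};
\item[(iii)] under {\rm(M3)}, $\sup_{t\le T}\tE|\tN_t|\lesssim1/N$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: construction of $\tN$.}
We extend each coordinate $\cN^i_t$ from $\cG_t$ to all configurations by McShane's formula \cite{McS}:
\[
\omega\mapsto\inf_{\omega'\in\cG_t}\{\cN^i_t(\omega')+Cd_t(\omega,\omega')\}.
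\]
We truncate the result to $[-Cc_0\gamma,Cc_0\gamma]$ and call it $\cN^\flat_t$; we set $\cN^\flat_t=0$ if $\cG_t$ is empty. Then we define
\[
\tN_t(\omega)=\tfrac12\big(\cN^\flat_t(\omega)+\mathsf R\cN^\flat_t(\mathsf R\omega)\big).
\]
This functional depends only on the points before $t$. It is universally measurable, which suffices because all our laws have densities with respect to a Poisson law.

By Proposition \ref{P:lip} and (G4), $\tN_t=\cN_t$ on $\cG_t$, and $\tN$ is $\delta$-admissible with $K=CK_0$. Also $|\tN_t|\lesssim c_0\gamma$. On $\cG_T$ we have $\mathsf c(X)=X$ by \eqref{eq:modulus}, hence $\tU=\widehat U$. The two likelihoods then agree, and (i) follows. From now on we work under $\tP$.

\emph{Step 2: the noise.}
Divide time into cells of length $1/N$, and call a union of consecutive cells a \emph{grid interval}. Let $\mathcal E$ be the event that (G1) holds up to time $T$, that each cell contains at most $c_0^2\gamma N$ points, and that
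\[
|\hM(I)|+|M(I)|\le c_0^2\gamma(1+|I|)^{1/2}\quad\text{for all grid intervals }I.
\]
By (P1) and (P3), $\tP(\mathcal E^c)\lesssim(NT)^2e^{-c'N\gamma^2}$, where $c'>0$ depends on $c_0$ and the model. On $\mathcal E$, the measures $\xi$, $Y$, $\hM$ and $M$ have total variation $O(c_0^2\gamma)$ on each cell. It therefore suffices to check (G2), (G3) and (G5) on grid intervals, with $\gamma/2$ in place of $\gamma$.

\emph{Step 3: conditions {\rm(G2)} and {\rm(G3)}.}
By Lemma \ref{L:mean},
\[
|\tE\xi(I)|\le(Cc_0\gamma+C_\delta/N)|I|\le\gamma|I|/4
\]
if $c_0$ is small. By symmetry, $\tE\ell\xi(I)=0$. We apply Proposition \ref{P:conc} with $g=C\one_I$ to each grid interval. This proves (G2), and also (G3) under (M1) or (M3), outside an event of probability $O((NT)^2e^{-c'N\gamma^2})$.

Under (M2), let $T_*=N^{1/(2H)}$ and let $c_2>0$ be small. For a dyadic interval $I$ of length $2^j\in[1,T]$, Proposition \ref{P:conc} gives
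\[
\tP\big(|\ell\xi(I)|>c_2\chi(2^j)\big)\le2\exp\big(-c''(T_*/2^j)^H\big).
\]
There are at most $T/2^j$ such intervals in $[0,T]$, so the sum of all these probabilities tends to $0$ when $T=o(T_*)$. Any interval $I$ is a union of dyadic intervals, at most two of each length $2^j\le|I|$, and of two pieces of length less than $1$. The two pieces are controlled by (G2), since $\gamma\ll\chi(0)$. Summing the geometric series gives (G3).

\emph{Step 4: condition {\rm(G4)}.}
Since $\xi=\hM+(F(\tU)-u_0)\,ds$ on $(0,T]$, we have
\begin{equation}\label{eq:Ndec}
\begin{aligned}
\cN_t={}&\int_{-\infty}^th(t-s)(\tau_{\phi_s}-I-\phi_sJ)u_0\,ds\\
&+\int_0^th(t-s)(\tau_{\phi_s}-I)(F(\tU_s)-u_0)\,ds\\
&+\tau_{-\theta_t}\int_{(0,t)}h(t-s)M(ds)-\int_{(0,t)}h(t-s)\hM(ds).
\end{aligned}
\end{equation}
Suppose that $\mathcal E$, (G2) and (G3) hold. Then $|\tU-u_0|\lesssim\gamma$. By \eqref{eq:cake} and \eqref{eq:modulus},
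\[
|\cN_t|\lesssim\int h\varpi^2+\gamma\int h\varpi+c_0^2\gamma .
\]
The first two terms are $O(\gamma^2)$ under (M1) or (M3). Under (M2) they are $O(N^{-1/2})=o(\gamma)$, because $H<\alpha$. So (G4) holds if $c_0$ is small, and then $\gamma$ is small or $N$ is large. This proves (ii) under (M1) and (M2).

\emph{Step 5: means under {\rm(M3)}.}
Let $m_s=\tE[\tau_{\theta_s}F(\tU_s)]-u_0$. We claim that, for a constant $C_1$ depending only on the model and on $\delta$,
\begin{equation}\label{eq:claim}
\tP(\cG_t^c)\le\frac1N\quad\Longrightarrow\quad n_t\lesssim\frac1N\ \text{ and }\ \sup_{s\le t}|m_s|\le\frac{C_1}N .
\end{equation}
Since $r\in L^2$, Proposition \ref{P:conc} and Lemma \ref{L:mean} give, for $s\le t$,
\[
\tE\theta_s=0,\qquad\tE\theta_s^2\lesssim1/N,\qquad\big(\tE|\tU_s-u_0|^2\big)^{1/2}\lesssim N^{-1/2}+n_t .
\]
Consider \eqref{eq:Ndec} at time $s$. Its last line equals
\[
\tau_{-\theta_s}\int h(s-s')(\tau_{\theta_{s'}}-I)\hM(ds')+(\tau_{-\theta_s}-I)\int h(s-s')\hM(ds').
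\]
By the It\^o isometry and Cauchy--Schwarz, this is $O(1/N)$ in $L^1$. The first two lines of \eqref{eq:Ndec} are $O(1/N+n_tN^{-1/2})$ in $L^1$.

Now $\tN_s=\cN_s$ on $\cG_t$, and $\tN_s$ is bounded. Hence $n_t\lesssim1/N+n_tN^{-1/2}$, that is, $n_t\lesssim1/N$. Finally,
\[
\tau_\theta F(\tU)=F(\tU)+\theta v+O\big(\theta^2+|\theta||\tU-u_0|\big),
\]
so Lemma \ref{L:mean} gives the bound on $m_s$. This argument uses only admissibility, so its constants do not depend on the value of $C_1$ used in (G5). We take the resulting $C_1$ in (G5).

\emph{Step 6: condition {\rm(G5)}.}
Let $G_I=\int_I\tau_{\theta_s}F(\tU_s)\,ds$. Its coordinates satisfy the assumption of Proposition \ref{P:conc} with
\[
g(s)=C\int_I(r+h+K)(u-s)\,du .
\]
Splitting $r$ at $1+|I|$ and using Young's inequality, we get $\|g\|_2+\|g\|_\infty\lesssim(1+|I|)^{\alpha+1/2}$. Since $\alpha+1/2<1-\beta$, the bound
\[
|G_I-\tE G_I|\le\tfrac14\gamma(1+|I|)^{1-\beta}
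\]
holds for all grid intervals, outside an event of probability $O((NT)^2e^{-c'N\gamma^2})$.

Let $\mathcal E'$ be the event that this bound holds, that $\mathcal E$ occurs, and that (G1)--(G4) hold up to time $T$. For $c$ small and $N$ large, $\tP(\mathcal E'^c)\le e^{-cN}\le1/N$.

We show by induction over the grid times $t$ that $\mathcal E'\subset\cG_t$. This is clear for $t=0$. If it holds for $t$, then \eqref{eq:claim} applies. For a grid interval $I\subset(0,t]$,
\[
Y(I)-|I|u_0=M(I)+(G_I-\tE G_I)+\int_Im_s\,ds .
\]
On $\mathcal E'$ the right-hand side is at most $\frac12\gamma(1+|I|)^{1-\beta}+C_1|I|/N$. Any interval in $(0,t+1/N)$ differs from such a grid interval by at most two cells. Hence (G5) holds up to time $(t+1/N)\wedge T$, which completes the induction. This proves (ii), and (iii) follows from \eqref{eq:claim}.
\end{proof}

\section{Fluctuations on the manifold (proofs)}\label{S:fluct}
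\subsection{Proof of Theorems \ref{T:long}(a,b), \ref{T:inter} and \ref{T:short}}

On $\cG_T$ we have $U(t)=\tau_{\theta_t}(u_0+X_t+\cN_t)$. By (G4) and \eqref{eq:modulus},
\begin{equation}\label{eq:close}
\sup_{t\le T}|U(t)-u_{\theta_t}|\lesssim\gamma .
\end{equation}
Under (M3) we also have $\sup_{t\le T}|\theta_t|\lesssim\gamma$. Since $\gamma$ can be taken arbitrarily small, Proposition \ref{P:good} proves Theorem \ref{T:long}(a) and the second statement of Theorem \ref{T:short}.

For the limit theorems, note that the total variation distance between $\PP$ and $\tP$ is at most $\tP(\cG_T^c)$, which tends to $0$. Since $\PP$ does not depend on $\delta$ or $\gamma$, we may let $N\to\infty$ first, and then let $\delta\to0$ with $\gamma\le\delta$.

\paragraph{About Theorem \ref{T:long}(b).}
Take $T=t=t_N$. On $\cG_T$ we have $\ell(\widehat U_t)=\ell(\cN_t)$ and $\ell(J\widehat U_t)=1+O(\gamma)$. Therefore
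\[
\ell(U(t))=\ell(\cN_t)+\theta_t\,(1+O(\gamma)).
\]
By Proposition \ref{P:good}(iii), $\sqrt N\ell(\cN_t)\to0$ in probability. Moreover $\theta_t=\Theta(r(t-\cdot))$, and $\int_0^tr^2\to\int_0^\infty r^2$. Lemma \ref{L:gauss} concludes the proof.

\paragraph{About Theorems \ref{T:inter} and \ref{T:short}.}
Under (M1), set $T_N=N$. Fix $t_f>0$, take $T=t_fT_N$, and define
\[
\theta^N_t=\sqrt N\,T_N^{-H}\,\theta_{T_Nt},\qquad t\le t_f .
\]
A linear combination $\sum_j\lambda_j\theta^N_{t_j}$ equals $\sqrt N\Theta(k_N)$, where
\[
k_N(s)=T_N^{-H}\sum_j\lambda_jr(T_Nt_j-s).
\]
Clearly $\|k_N\|_\infty\to0$. By Lemma \ref{L:r} and dominated convergence, using $r(t)\lesssim t^{H-1/2}$,
\[
\|k_N\|_2^2\to\int_0^\infty\Big(\sum_j\lambda_jk_\infty(t_j-s)\Big)^2ds .
\]
Here $k_\infty(t)=\one_{t>0}/\mathfrak m$ under (M1), and $k_\infty(t)=c_\alpha t^{\alpha-1}\one_{t>0}$ under (M2). By Lemma \ref{L:gauss}, the finite dimensional distributions of $\theta^N$ converge to those of $\sigma\int_0^tk_\infty(t-s)\,dB_s$.

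We turn to tightness. Since $r$ is nonincreasing, $(r(u)-r(u+a))^2\le r(u)^2-r(u+a)^2$. For $|t-s|\ge1$ this gives
\[
\|r(t-\cdot)-r(s-\cdot)\|_2^2\le2\int_0^{|t-s|}r^2\lesssim|t-s|^{2H}.
\]
Proposition \ref{P:conc} then yields, for every $p\ge1$,
\[
\tE|\theta_t-\theta_s|^p\le C_pN^{-p/2}|t-s|^{pH}.
\]
By Kolmogorov's criterion, the rescaled linear interpolation of $\theta$ between integer times is tight. On $\cG_T$, by (G2) and \eqref{eq:cake}, this interpolation differs from $\theta$ by $O(\gamma)$.

After rescaling, this error and the error in \eqref{eq:close} are $O(\gamma\sqrt NT_N^{-H})$. Under (M1) this is $O(\gamma)$, which is arbitrarily small. Under (M2) it is $O(T_N^{-H}\log N)=o(1)$. Thus $\theta^N$ converges as a process.

Under (M1) we have $\theta^N_t=\theta_{Nt}$, and Theorem \ref{T:short} follows from \eqref{eq:close}. Under (M2), $\sup_{t\le T}|\theta_t|\to0$ in probability and $u_\theta-u_0=\theta v+O(\theta^2)$. Theorem \ref{T:inter} follows. \qed

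\subsection{Proof of Theorem \ref{T:loss}}

We work with the continuum model in the fixed frame. Take $|\phi|\le\pi$, and let $\phi_t=\phi t/T$ for $0\le t\le T$ and $\phi_t=0$ for $t<0$. Move each spike $(s,x)$ to $(s,x-\phi_s)$. The new configuration has intensity $\eps^{-1}f(\tau_{\phi_t}U(t))$, whereas the voltage it generates is $U'(t)=\int_{s<t}h(t-s)\tau_{\phi_s}Y(ds)$. We have
\[
|U'(t)-\tau_{\phi_t}U(t)|\lesssim\frac1T\int_{s<t}h(t-s)\big((t-s)\wedge T\big)\,|Y|(ds).
\]
Let $m_T=\int h(j)(j\wedge T)\,dj=\int_0^T\bar h$, so that $m_T\ge m_1>0$. We dominate the spikes by $\mathsf P$ and use $jh(j)\le1$. This gives
\[
\EE|U'(t)-\tau_{\phi_t}U(t)|^2\lesssim\frac{m_T^2+m_T/N}{T^2}\lesssim\frac{m_T^2}{T^2}.
\]
Since $f\le1$ and $\log f$ is Lipschitz,
\[
f(a)\log\frac{f(a)}{f(b)}-f(a)+f(b)\lesssim(a-b)^2 .
\]
Hence the law of the new configuration on $(0,T]$ has relative entropy $O(Nm_T^2/T)$ with respect to the original law. By Pinsker's inequality,
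\[
|\EE\Psi(U'(T))-\EE\Psi(U(T))|\lesssim m_T\sqrt{N/T}.
\]
Finally $\EE|U'(T)-\tau_\phi U(T)|\lesssim m_T/T$, which is smaller. Proposition \ref{P:coupling} adds the term $C\log N/N$. \qed

\subsection{Proof of Theorem \ref{T:long}(c)}

By (P1),
\[
|U_N(t)|\le\bar h(t)|u_0|+C\eps\int_{(0,t)}h(t-s)\,\mathsf P(ds).
\]
Fix $L\ge1$, and let $j$ be the first index such that $\mathsf P$ has no point in $((j-1)L,jL]$. This index is geometric with parameter $e^{-NL}$, so $jL\le e^{2NL}$ with probability tending to one.

Given $j$, the numbers of points in the earlier windows are independent Poisson variables conditioned to be positive. Each has mean and variance $O(NL)$. By Chebyshev's inequality, with probability tending to one,
\[
|U_N(jL)|\lesssim\bar h(L)+L\sum_{i\ge1}h(iL)\lesssim\bar h(L)+Lh(L).
\]
The right-hand side tends to $0$ as $L\to\infty$, which proves the claim. \qed

\appendix
\section{Appendix: on the renewal density}\label{A:r}

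\begin{proof}[Proof of Lemma \ref{L:r}]
Write $h(t)=\int be^{-bt}\pi(db)$, where $\pi$ is a probability measure on $(0,\infty)$. The Laplace transform $\hat h(\lambda)=\int\frac b{b+\lambda}\pi(db)$ is a Stieltjes function, and $1-\hat h$ is a complete Bernstein function.

A nonzero function is a complete Bernstein function if and only if its reciprocal is a Stieltjes function \cite[Theorem 7.3]{SSV}. Hence $\hat r=(1-\hat h)^{-1}-1$ and, for $\mu<0$, $\hat r_\mu=(1/\hat h+|\mu|)^{-1}$ are Stieltjes functions that vanish at infinity. They are therefore Laplace transforms of completely monotone functions. For $0\le\mu<1$, the Neumann series shows that $r_\mu\ge0$. Letting $\lambda\to0$ gives $\int r_\mu=1/(1-\mu)$ for all $\mu<1$. The renewal equation shows that $r(0)=h(0)$ and that $r'(0)$ is finite.

Under (M1), $\lambda\hat r(\lambda)\to1/\mathfrak m$ as $\lambda\to0$, so $r(t)\to1/\mathfrak m$. Under (M2) or (M3), $1-\hat h(\lambda)\sim\mathfrak a\Gamma(1-\alpha)\lambda^\alpha$. Karamata's Tauberian theorem and the monotone density theorem \cite[Section 1.7]{BGT} give
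\[
r(t)\sim\frac{t^{\alpha-1}}{\mathfrak a\,\Gamma(\alpha)\Gamma(1-\alpha)}=c_\alpha t^{\alpha-1}.
\]
Finally, a positive, convex and nonincreasing function $k$ satisfies $t|k'(t)|\le2k(t/2)$. Applying this to $\bar h$, $h$ and $r$ gives the bounds on the derivatives.
\end{proof}

\section{Appendix: from $N$ positions to a continuum}\label{A:coupling}

\begin{proof}[Proof of Proposition \ref{P:coupling}]
The Laplace functional of $\mathsf P$ shows that, for any bounded integrable $k\ge0$, there is $C_k$ such that for all $t$,
\begin{equation}\label{eq:poisson}
\PP\Big(\eps\int_{(0,t)}k(t-s)\,\mathsf P(ds)>C_k\Big)\le e^{-N}.
\end{equation}

\emph{Step 1: noisy samples.}
Let $t_j=j/N$ for $t_j\le T$. Let $g_j$ be independent standard Gaussian vectors in $E$, and let $\Lambda$ be a large constant. We claim that the laws of
\[
\big(U_N(t_j)+\Lambda g_j/N\big)_j\qquad\text{and}\qquad\big(U(t_j)+\Lambda g_j/N\big)_j
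\]
are within $e^{-cN}$ in total variation.

Let $\Psi$ be measurable with $|\Psi|\le1$, and let $G(U)$ be the average over $g$ of $\Psi((U(t_j)+\Lambda g_j/N)_j)$. As a Gaussian convolution, $G$ is an entire function of the samples. For complex shifts $z_j$ it satisfies
\[
|G(U+z)|\le\exp\Big(CN^2\Lambda^{-2}\sum_j|z_j|^2\Big).
\]
Let $\mathcal V_t$ be the expectation of $G$ for the continuum model, given the history up to $t$. It is defined for every history. We integrate the identity (P2) under the law of the $N$ neurons, and get
\begin{equation}\label{eq:duhamel}
\EE G(U_N)-\EE G(U)=\EE\int_0^T\Big[\sum_{i=1}^N\Phi_t(x_i)-\frac1\eps\int_S\Phi_t(x)\,dx\Big]dt,
\end{equation}
where $\Phi_t(x)=f(U_N(t)(x))\,D_{t,x}\mathcal V_t$.

We now show that $\Phi_t$ is holomorphic in a strip. A spike at $(t,x)$ adds $q^x_u=\eps h(u-t)w_x$ to the voltage at times $u>t$. After this spike, the value of $\mathcal V_t$ is $\EE_t[G(U+q^x)L^x]$. Here $\EE_t$ refers to the continuum evolution without the spike, and
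\[
L^x=\prod_{\text{spikes }(u,y),\,u>t}\frac{f(U(u)+q^x_u)}{f(U(u))}(y)\ \exp\Big(-\frac1\eps\int_t^T\!\!\int_S\big[f(U(u)+q_u^x)-f(U(u))\big]\Big).
\]
For real $a$ and complex $z$ with $|z|\le\kappa/2$, the sigmoid satisfies $|f(a+z)/f(a)-1|\lesssim|z|$. For $N$ large, $L^x$ is therefore holomorphic on $|\operatorname{Im}x|\le1$, and there
\[
\EE_t|L^x|^2\le\exp\Big(C\eps\int h^2\Big)\lesssim1 .
\]
Also $\sum_j|q^x_{t_j}|^2\lesssim1/N$. Hence $x\mapsto D_{t,x}\mathcal V_t$ is holomorphic in this strip and bounded by $Ce^{CN/\Lambda^2}$.

By \eqref{eq:poisson}, there is $C_0$ such that $|U_N(t)|\le C_0$ with probability at least $1-e^{-N}$. On this event, $f(U_N(t)(\cdot))$ is holomorphic and bounded in a fixed strip $|\operatorname{Im}x|\le y_0\le1$. The $n$th Fourier coefficient of $\Phi_t$ is then $O(e^{CN/\Lambda^2-y_0|n|})$.

The bracket in \eqref{eq:duhamel} involves only the coefficients whose index is a nonzero multiple of $N$. It is thus $O(Ne^{-y_0N/2})$ if $\Lambda$ is large. Off the event, it is $O(N)$. This proves the claim for $T\le e^{cN}$ with $c$ small.

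\emph{Step 2: the coupling.}
Couple the two models, each with its own Gaussian vectors, so that the noisy samples agree with probability at least $1-e^{-cN}$. For either model and $t_j\le t\le t_{j+1}$, the voltage at $t$ differs from the voltage at $t_j$ by at most
\[
\frac CN\Big(1+\mathsf P([t_j,t_{j+1}))+\eps\int_{(0,t_j)}|h'(t_j-s)|\,\mathsf P(ds)\Big).
\]
Here we used that $|h'|$ is bounded and nonincreasing. By \eqref{eq:poisson} and the Poisson and Gaussian tail bounds, this quantity and $\Lambda|g_j|/N$ are $O(y/N)$, except with probability $O(e^{-y})$. A union bound over the cells that meet $I$ concludes the proof.
\end{proof}

\end{document}
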